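\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}{Result}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}
{\theoremstyle{definition}\newtheorem{remark}{Remark}[section]}
\def\scri{\mathscr{J}}
\def\Hess{\operatorname{Hess}}

\begin{document}
\title{No escape from ultra-massive spacetimes: event horizons and lifetimes without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $\Lambda>0$, the leaves of a dynamical horizon have area at most $4\pi/\Lambda$. Senovilla described the quasi-local geometry of the `ultra-massive' spacetimes in which this value is reached. He asked whether they can have an event horizon, and whether they exist without spherical symmetry. I answer both questions. Suppose that a generic marginally trapped tube has one leaf of area at least $4\pi/\Lambda$ whose past light cone reaches a connected past infinity $\scri^-$ without focal points. Then no event horizon hides any stable leaf of the tube, however small, from the future of $\scri^-$. Under global hyperbolicity and a lower Ricci bound, every observer in the future of $\scri^-$ either ends or enters the future of that leaf within a bounded proper time. In particular, if a Kottler black hole is fed past the bound in this way, with no symmetry imposed on the accretion, all those observers have finite lifetimes. The area threshold is sharp, and event horizons can survive for observers coming from another past infinity. I also show that the tube turns around at the maximal sphere according to a universal quadratic law, and I give ultra-massive spacetimes without Killing vectors and in vacuum.
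\end{abstract}

\section{Introduction}
A positive cosmological constant limits the size of black holes. Under the dominant energy condition, a stable marginally trapped surface (MTS) has area \cite{HSN}
\begin{equation}\label{lim}
A\leq 4\pi/\Lambda .
\end{equation}
Senovilla \cite{S1} studied spherical black holes that go on accreting when this value is reached. In his models the event horizon disappears and every observer, however distant, ends at a singularity. He called them ultra-massive, and conjectured that the conclusion does not depend on the symmetry.

The quasi-local part of this picture was extended to general spacetimes in \cite[Theorem 3.1]{S2}. A dynamical horizon whose areas tend to the bound ends at a round sphere $\bar S$, where the tube changes signature. A version with $\Lambda$ replaced by a component of the Einstein tensor appears in \cite{S3}. The global information obtained in those papers is the geodesic incompleteness given by the standard singularity theorems, which ordinary black holes share. Two questions were left open in \cite[section 4]{S2}. Can an ultra-massive spacetime have an event horizon, or is its singularity always universal? And are there non-spherical examples? Other recent work concerns $2+1$ dimensions \cite{BS}, semiclassical effects \cite{BGGG} and spherical collapse to the extremal case \cite{Tap}.

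The closest global results are of two kinds. Bounds on the area of event horizons were obtained in \cite{SNKM,MKNI} under assumptions on the future asymptotics. Conditions for trapped surfaces to be invisible from a de Sitter future infinity were found in \cite{CGL}. Neither kind controls the fate of distant observers when nothing is known about the future.

In this paper I prove the global part of the picture, with no symmetry and no assumption on future infinity (Theorem \ref{main}). The additional hypothesis concerns the past: one large leaf must be joined to past infinity by light rays without focal points. Examples show that some hypothesis of this type is necessary.

The idea is that a continuous family of trapped surfaces cannot leave a region from which there is no escape. If such a region contains a trapped surface larger than \eqref{lim}, the surface can be moved down its past light cone, and no stable MTS can stop it. The region therefore extends to $\scri^-$, and from there it spreads over all of $\scri^-$. These steps are carried out in section \ref{sec:tools}. Section \ref{sec:main} contains the main theorem, a refinement of the quasi-local theorem of \cite{S2,S3}, and the examples. Section \ref{sec:disc} discusses what remains open.

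\subsection{Terminology and definitions}
Throughout, $(M,g)$ is a smooth, time-oriented, 4-dimensional spacetime of signature $(-,+,+,+)$ with
$$G_{\mu\nu}+\Lambda g_{\mu\nu}={\cal T}_{\mu\nu},\qquad \Lambda>0,$$
where ${\cal T}$ satisfies the dominant energy condition (DEC). Surfaces are smooth, spacelike and possibly immersed. Closed surfaces are compact without boundary, connected and orientable, and they carry future null normals $\ell,k$ with $g(\ell,k)=-1$. As in \cite{S2}, the mean curvature vector is $\vec H=-\theta^\ell k-\theta^k\ell$.

A surface, closed or not, is \emph{trapped} if $\theta^k<0$ and $\theta^\ell<0$, that is, if $\vec H$ is future timelike. A MTS is a closed surface with $\theta^k=0$ and $\theta^\ell<0$. A marginally trapped tube (MTT) is a hypersurface foliated by MTSs. It is a dynamical horizon if spacelike and a timelike membrane if timelike.

Under a normal variation $X=a\ell+\beta k$ of a MTS $S$ one has \cite{AMS}
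\begin{equation}\label{var}
\delta_X\theta^k=-La-\beta W,\qquad \delta_XA_S=\int_S a\,\theta^\ell .
\end{equation}
Here $W={\cal T}(k,k)+|\Sigma^k|^2\geq0$, with $\Sigma^k$ the shear along $k$, and
\begin{equation}\label{L}
Lf=-\Delta f+2\zeta^BD_Bf+\left({\cal K}-|\zeta|^2+D_B\zeta^B-\Lambda-{\cal T}(k,\ell)\right)f
\end{equation}
is the stability operator along $-\ell$. In \eqref{L}, ${\cal K}$ is the Gaussian curvature and $\zeta=g(k,\nabla\ell)$. The principal eigenvalue $\lambda=\lambda(S)$ of $L$ is real and simple. The corresponding eigenfunctions $\phi$ of $L$ and $\phi^\dag$ of its adjoint are positive \cite{AMS}. I call $S$ \emph{stable} if $\lambda\geq0$.

Integrating $L\phi/\phi=\lambda$ and using Gauss--Bonnet gives \cite[section 2]{S2}
\begin{equation}\label{bound}
(\Lambda+\lambda)A_S\leq4\pi .
\end{equation}
Equality requires $\zeta=d\ln\phi$, ${\cal T}(k,\ell)=0$ and ${\cal K}=\Lambda+\lambda$.

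\begin{defi}
A MTS is \emph{exceptional} if both $\lambda=0$ and $W\equiv0$. A \emph{critical sphere} is an embedded MTS with $\lambda=0$, $W\not\equiv0$ and area $4\pi/\Lambda$.
\end{defi}

Following \cite{S2}, a spacetime is \emph{ultra-massive} if it contains a dynamical horizon whose leaves have $W\not\equiv0$ and areas approaching $4\pi/\Lambda$. These leaves have $\lambda>0$. Indeed, the variation along the horizon can be taken with $a<0<\beta$, and it suffices to integrate $L(-a)=\beta W$ against $\phi^\dag$. The limit surface $\bar S$ of \cite{S2} is a critical sphere whenever it is a MTS with $W\not\equiv0$.

\subsection{Spacetimes with a past infinity}
A \emph{past infinity} is a connected boundary $\scri^-$ attached to $M$ with the following properties. There is a smooth function $\Omega$ on $\tilde M=M\cup\scri^-$, positive on $M$, with $\Omega=0$ and $d\Omega\neq0$ on $\scri^-$. The metric $\tilde g=\Omega^2g$ extends to a smooth Lorentzian metric on $\tilde M$, for which $\scri^-$ is a spacelike past boundary. I do not assume that $\scri^-$ is compact, or complete, or the only past boundary of $M$. Futures of subsets of $\scri^-$ are regarded as subsets of $M$.

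\begin{defi}
A closed surface $S$ is \emph{exposed} to $\scri^-$ if every null geodesic leaving $S$ along $-\ell$ reaches $\scri^-$ and has no focal point of $S$ in $(\tilde M,\tilde g)$, its endpoint included. The endpoints form an immersed surface $e(S)\subset\scri^-$.
\end{defi}

For example, all round spheres in the ingoing Vaidya--de Sitter models of \cite{S1} are exposed. Null geodesics cross $\scri^-$ transversally, so exposure persists under small smooth deformations of $S$. Conversely, every small deformation of $e(S)$ comes from a small deformation of $S$, obtained by following its null normal geodesics to the future.

Finally, an \emph{exterior region} is an open set $P=I^-(P)$ such that from each point of $\partial P$ there starts a future-complete null geodesic contained in $\partial P$. Its boundary is an \emph{event horizon}. This completeness is the property of $\partial I^-(\scri^+)$ that underlies the area theorem \cite{CDGH}. Using it as the definition avoids assumptions on $\scri^+$.

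\section{Deformations of trapped surfaces}\label{sec:tools}
I begin by passing from marginally trapped surfaces to trapped ones.

\begin{result}\label{push}
Let $S_s$, $s\in[0,1]$, be a smooth family of non-exceptional MTSs with $\lambda(S_0)\geq0\geq\lambda(S_1)$. Arbitrarily close to it there is a smooth family of closed trapped surfaces $T_s$ with $T_0\subset I^+(S_0)$ and $A_{T_1}>A_{S_1}$.
\end{result}
\begin{proof}
On each $S_s$ there is a field $X=a\ell+k$ with $\delta_X\theta^k<0$. If $\lambda\neq0$, take $a=\lambda\phi$ in \eqref{var}. If $\lambda=0$, the constant $c=\int\phi^\dag W/\int\phi^\dag$ is positive, and $La=c-W$ is solvable by the Fredholm alternative. Adding a multiple of $\phi$ gives this solution either sign. We can therefore take $a>0$ on $S_0$ and $a<0$ on $S_1$.

The condition $\delta_X\theta^k<0$ is open, and convex in $X$. A partition of unity in $s$ then gives a smooth family $X_s$ satisfying it, with the chosen values at $s=0,1$. For small $\epsilon>0$ the surfaces $T_s=\exp(\epsilon X_s)$ are trapped. The last two claims hold because $X_0$ is future timelike and $\delta_{X_1}A>0$.
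\end{proof}

\subsection{Confining sets}
\begin{defi}
An open set $U\subset M$ with $I^+(U)\subset U$ is \emph{confining} if every trapped surface without boundary, compact or not, that lies in $\overline U$ lies in $U$.
\end{defi}
Note that $I^+(\overline U)\subset U$, and that $I^-(z)\cap U=\emptyset$ whenever $z\notin U$.

\begin{result}\label{sweep}
Let $U$ be confining and let $T_s$, $s\in[0,1]$, be a continuous family of compact trapped surfaces, possibly with boundary. If $T_0$ and all the boundaries $\partial T_s$ lie in $U$, then all the $T_s$ lie in $U$.
\end{result}
\begin{proof}
The set $\{s:T_s\subset U\}$ is open by compactness. It is closed because $U$ is confining.
\end{proof}

There are two relevant kinds of confining sets. The first is classical.

\begin{result}\label{EH}
If $P$ is an exterior region, then $M\setminus\overline P$ is confining.
\end{result}
\begin{proof}
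This is an open future set whose closure misses $P$. Suppose that a trapped surface $T$ misses $P$ and contains a point $p\in\partial P$. Then $I^+(T)$ misses $\overline P$, so the complete generator from $p$ never enters $I^+(T)$. It must therefore be normal to $T$ and free of focal points \cite[chapter 10]{ON}. But its initial expansion is negative, and the Raychaudhuri equation produces a focal point.
\end{proof}

The second kind is defined by proper time. Let $d$ be the Lorentzian distance, with $d(x,z)=0$ if $z\notin J^+(x)$. For a non-empty $Y\subset M$ put
$$\tau_Y(x)=\sup_{z\in Y}d(x,z),\qquad U_Y=I^+(\{\tau_Y<\infty\}).$$
The function $\tau_Y$ does not increase towards the future, so it is bounded on compact subsets of $U_Y$. I will use the condition
\begin{equation}\label{ric}
R_{\mu\nu}u^\mu u^\nu\geq-\kappa\quad\mbox{for all unit timelike $u$, with a constant $\kappa>0$.}
\end{equation}
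It holds with $\kappa=\Lambda$ if the matter satisfies the strong energy condition, as vacuum, electromagnetic fields, dust and null dust do. By DEC it also holds if the scalar curvature is bounded above.

The next proof uses the support-function technique of Lorentzian comparison geometry \cite{Esch}. A related area theorem under the timelike convergence condition is given in \cite{Min}.

\begin{result}\label{life}
If $M$ is globally hyperbolic and \eqref{ric} holds, then $U_Y$ is confining.
\end{result}
\begin{proof}
Let $T\subset\overline{U_Y}$ be trapped, and suppose that $p\in T\setminus U_Y$. Then $\tau_Y=\infty$ on $I^-(p)$.

Take a small coordinate disc $\{|y|\leq1\}\subset T$ centred at $p$, and let $\Psi$ be the flow of a past-directed timelike vector field. For small $0<\delta<\eta$, the points
$$\Psi_{t-\eta|y|^2}(y),\qquad |y|\leq1,\quad|t|\leq\delta,$$
form a compact timelike hypersurface $V$ whose leaves $t=$ const.\ are trapped. The points with $t<0$ or $|y|=1$ lie in $I^+(T)\subset U_Y$.

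Let $n$ be the field tangent to $V$ and normal to the leaves with $n(t)=1$. It is past timelike. By compactness there are $c,C>0$ such that, on $V$ and for every future causal vector $u$,
\begin{equation}\label{consts}
g(\vec H,u)\leq-c\,g(n,u),\qquad|g(\nabla_nn,u)|\leq C\,g(n,u),\qquad g(n,n)\geq-C .
\end{equation}

Fix $0<b<\delta$, and for $z\in Y$ consider
$$\Phi=d(\cdot,z)+\ln(b-t)\qquad\mbox{on }V\cap\{-b\leq t<b\}.$$
By global hyperbolicity $\Phi$ is continuous and tends to $-\infty$ as $t\to b$. Where $t=-b$ or $|y|=1$, it is bounded above independently of $z$. At $(y,t)=(0,b/2)$, which lies in $I^-(p)$, it can be made arbitrarily large by the choice of $z$. So for some $z$ it has an interior maximum point $x$ with $d(x,z)>1$.

Let $\sigma$ be a maximizing unit-speed geodesic from $x$ to $z$. Put $u=\sigma'(0)$ and $z'=\sigma(1)$. The points $x$ and $z'$ are not conjugate along $\sigma$, so the lengths of the nearby geodesics ending at $z'$ define a smooth function $\rho$ near $x$. It satisfies $\rho+d(z',z)\leq d(\cdot,z)$, with equality at $x$. Hence $\rho+\ln(b-t)$ also has a local maximum on $V$ at $x$. At that point $\nabla\rho=u$ and $\Hess\rho(u,\cdot)=0$, and the Raychaudhuri equation with \eqref{ric} gives
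\begin{equation}\label{box}
\Box\rho\geq-\sqrt{3\kappa}\,\coth\sqrt{\kappa/3}.
\end{equation}

Write $\alpha=1/(b-t(x))\geq1/(2b)$. The conditions for a maximum say that $u$ is normal to the leaf through $x$, and that
$$g(n,u)=\alpha,\qquad n(n(\rho))\leq\alpha^2,\qquad\Delta\rho\leq0,$$
where $\Delta$ is the Laplacian of the leaf. By \eqref{consts}, the trace of $\Hess\rho$ over the leaf is $\Delta\rho+g(\vec H,u)\leq-c\alpha$, and $\Hess\rho(n,n)\leq\alpha^2+C\alpha$.

Let $E$ be a unit vector orthogonal to the leaf and to $u$. Then $n=-\alpha u+\nu E$ with $\nu^2=\alpha^2+g(n,n)\geq\alpha^2-C$, and $\Hess\rho(n,n)=\nu^2\Hess\rho(E,E)$. For small $b$ it follows that
$$\Box\rho\leq-c\alpha+\frac{\alpha^2+C\alpha}{\alpha^2-C}.$$
The constants $c,C$ do not depend on $b$, so the right side tends to $-\infty$ as $b\to0$. This contradicts \eqref{box}.
\end{proof}

\subsection{Confining sets near past infinity}
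For a confining set $U$ define
$${\cal C}(U)=\{x\in\scri^-:\ I^+(x)\subset U\}.$$
If $z\in I^+(x)$, the past of $z$ in $\tilde M$ is a neighbourhood of $x$. Consequently $x\in{\cal C}(U)$ if and only if $x$ is a limit of points of $U$.

For the region behind the horizon of an observer in de Sitter spacetime, ${\cal C}(U)$ is a single point. The next result shows that it can never be much larger without being everything. It is in the spirit of the Gao--Wald theorem on particle horizons \cite{GW}, but it needs no compactness, completeness or genericity.

\begin{result}\label{dich}
Either ${\cal C}(U)=\scri^-$, or ${\cal C}(U)$ has no accumulation point in $\scri^-$.
\end{result}
\begin{proof}
Near a compact part of $\scri^-$ use Gaussian coordinates, $\tilde g=-dt^2+\gamma_t$ with $t\geq0$. The function $\Omega/t$ is smooth and positive. Consider a surface in a slice $t=$ const., with mean curvature $h$ relative to $\gamma_t$. Up to a positive factor, its physical null expansions are
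\begin{equation}\label{near}
\pm\,t\,h-2+O(t),
\end{equation}
where the error is bounded independently of the surface.

Suppose that $x_j\neq x_j'$ are points of ${\cal C}(U)$ converging to $x\in\scri^-$, and let $t_j$ be their $\gamma_0$-distance. Take $\gamma_0$-normal coordinates at their midpoint, and divide these coordinates and $t$ by $t_j$. Then $t_j^{-2}\tilde g$ converges smoothly to the Minkowski metric on bounded sets. In rescaled cylindrical coordinates $(\varrho,\varphi,z)$ we may place the two points at $\varrho=0$, $z=\pm1/2$.

Work in the slice $t=t_j$ with $j$ large. The two closed balls of radius $0.99$ about these positions lie in $I^+(x_j)\cup I^+(x'_j)\subset U$. Consider the annuli
$$B_a=\{\varrho=a-z^2/4,\ |z|\leq1/2\},\qquad0.8\leq a\leq1.05 .$$
They have the following properties.
\begin{itemize}
\item Their Euclidean mean curvature is positive and at most $1/\varrho+1/2<1.9$. By \eqref{near} they are trapped for large $j$.
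\item Their boundary circles have radius $a-1/16<0.99$, so they lie in the balls.
\item The solid cylinder $\varrho\leq0.8$, $|z|\leq1/2$ contains $B_{0.8}$. It lies in the union of the balls, because $0.8^2+0.5^2<0.99^2$.
\end{itemize}
By Result \ref{sweep}, $U$ contains the solid $\{\varrho\leq1.05-z^2/4,\ |z|\leq1/2\}$.

It follows that $U$ contains the sphere $\varrho^2+z^2=1.05^2$. Its part with $|z|\leq1/2$ has $\varrho\leq1.05-z^2/2.1$, and so lies in that solid. The rest lies in the balls, since its squared distance to the nearer centre is $1.05^2-|z|+1/4<0.99^2$.

Now join $x$ to an arbitrary $x'\in\scri^-$ by a path, and fix a compact neighbourhood of the path. Consider the $\gamma_0$-geodesic spheres of radius $1.05\,t$ centred in this neighbourhood and placed in the slice $t$. By \eqref{near} they are all trapped once $t$ is small enough, since $2/1.05<2$. For large $j$ we have just found one of them in $U$, with $t=t_j$. Move its centre to $x'$, and then let $t$ decrease towards zero. By Result \ref{sweep} it stays in $U$. Thus $x'\in{\cal C}(U)$.
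\end{proof}

\subsection{The area bound along a past light cone}
The value $4\pi/\Lambda$ enters at this point. The tool is mean curvature flow inside a null hypersurface, which Roesch and Scheuer \cite{RS} introduced to find marginally trapped surfaces.

\begin{result}\label{flow}
Let $U$ be confining, and let $T\subset U$ be a closed trapped surface, exposed to $\scri^-$, with $A_T\geq4\pi/\Lambda$. Then $e(T)$ meets ${\cal C}(U)$.
\end{result}
\begin{proof}
The geodesics along $-\ell$ form an immersed null hypersurface $T\times[0,\infty)$, with affine parameter $r$. Let $h_{AB}(x,r)$ be the metric of its sections. On each generator $(\det h)^{1/4}$ is concave in $r$ by the Raychaudhuri equation. It tends to infinity, because the endpoint on $\scri^-$ is not focal. So its derivative is positive everywhere. Every graph $r=f(x)$ therefore has $\theta^\ell<0$, and has area larger than $A_T$ if $f>0$.

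Suppose that $e(T)\cap{\cal C}(U)=\emptyset$. Then a neighbourhood of the compact set $e(T)$ misses $U$. So there is an $R$ such that no point with $r\geq R$ belongs to $U$.

The graph of $f$ has tangent vectors $e_A=\partial_A+f_A\partial_r$. Its second null normal is $k_f=k-Df-\frac12|Df|^2\partial_r$, where $k$ and $D$ refer to the sections of constant $r$. Since $\partial_r$ is null and geodesic, its expansion is
$$\Theta[f]=-h^{AB}g(k_f,\nabla_{e_A}e_B)=-h^{AB}(x,f)\,\partial_A\partial_Bf+B(x,f,\partial f),$$
where $B$ is a polynomial of degree at most two in $\partial f$ with smooth coefficients.

Solve the parabolic problem
$$\partial_tf=-\Theta[f],\qquad f|_{t=0}=0 .$$
The speed $\partial_tf$ is initially positive and solves the linearized equation. It stays positive by the maximum principle. All the graphs are thus trapped, so they lie in $U$ by Result \ref{sweep}, and $0\leq f<R$.

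In this range the equation is uniformly parabolic. It can be written in divergence form, with a lower-order term of at most quadratic growth in $\partial f$. Bounded solutions of such scalar equations obey interior H\"older estimates for $f$ and $\partial f$ \cite[chapter V, \S\S1--3]{LSU}. Schauder estimates then bound all derivatives, uniformly in time. The solution therefore exists for all $t$ and, being monotone, converges smoothly to some $f_\infty>0$ with $\Theta[f_\infty]=0$.

The graph of $f_\infty$ is a MTS, and it is stable. To see this, put $w=f_\infty-f(t)>0$. Then
$$0<\Theta[f_\infty]-\Theta[f(t)]=L_tw,$$
where $L_t$ is the linearization of $\Theta$ averaged over the segment from $f(t)$ to $f_\infty$. Integrating against the positive adjoint eigenfunction shows that $L_t$ has a positive principal eigenvalue. As $t\to\infty$ the coefficients of $L_t$ converge smoothly to those of the operator $L$ of the limit surface. Hence $\lambda\geq0$.

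The area of this stable MTS exceeds $A_T\geq4\pi/\Lambda$, which contradicts \eqref{bound}.
\end{proof}

\section{Main results: no escape}\label{sec:main}
\begin{theorem}\label{main}
Assume DEC and $\Lambda>0$. Let $S_s$, $s\in[0,1]$, be a smooth family of non-exceptional MTSs, such as the leaves of a MTT of any causal character. Suppose that $S_0$ is stable, and that $S_1$ is exposed to a past infinity $\scri^-$ and has $A_{S_1}\geq4\pi/\Lambda$. Then
\begin{enumerate}
\item Every confining set whose closure contains $S_0$ contains all of $I^+(\scri^-)$.
\item No event horizon hides $S_0$ from the future of $\scri^-$: every exterior region that meets $I^+(\scri^-)$ also meets $S_0$.
\end{enumerate}
If in addition $M$ is globally hyperbolic and satisfies \eqref{ric}, then for every compact $K\subset I^+(\scri^-)$
\begin{enumerate}\setcounter{enumi}{2}
\item There is a finite $\tau_K$ such that every future causal curve from $K$ of length greater than $\tau_K$ enters $I^+(S_0)$.
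\item If the lifetime $\tau_M$ is finite on $S_0$, the lengths of all future causal curves from $K$ have a common finite bound.
\end{enumerate}
In particular, if the dynamical horizon of an ultra-massive spacetime ends smoothly at an exposed critical sphere, these statements hold with $S_0$ any of its leaves.
\end{theorem}
\begin{proof}
Let $U$ be confining with $S_0\subset\overline U$, so that $I^+(S_0)\subset U$. By \eqref{bound}, $\lambda(S_1)\leq0$. Result \ref{push} gives closed trapped surfaces $T_s$ such that $T_0\subset U$, $T_1$ is exposed and $A_{T_1}>4\pi/\Lambda$. By Result \ref{sweep}, $T_1\subset U$.

Suppose that ${\cal C}(U)\neq\scri^-$. By Result \ref{dich}, a compact neighbourhood of $e(T_1)$ contains only finitely many points of ${\cal C}(U)$. Since $e(T_1)$ has measure zero, a diffeomorphism of $\scri^-$ arbitrarily close to the identity moves it off these points. The corresponding deformation of $T_1$ is still trapped, exposed, contained in $U$ and of area larger than $4\pi/\Lambda$. This contradicts Result \ref{flow}. Hence ${\cal C}(U)=\scri^-$, which is point 1.

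If an exterior region $P$ misses $S_0$, then $I^+(S_0)\subset M\setminus\overline P$. By Result \ref{EH} and point 1, $P$ misses $I^+(\scri^-)$. This is point 2.

For point 3 take $Y=M\setminus I^+(S_0)$, so that $\tau_Y=0$ on $I^+(S_0)$. For point 4 take $Y=M$. In both cases $I^+(S_0)\subset U_Y$. Result \ref{life} and point 1 give $K\subset U_Y$, so $\tau_Y$ is bounded on $K$.
\end{proof}

The hypothesis of point 4 holds automatically if the black hole was spherical for some interval of advanced time, however short. Recall the Vaidya--de Sitter metric
\begin{equation}\label{VdS}
-F\,dv^2+2\,dv\,dr+r^2q_0,\qquad F=1-\frac{2m(v)}{r}-\frac{\Lambda}{3}r^2,
\end{equation}
where $q_0$ is the unit round metric and $-\partial_r$ is future pointing. For constant $m$ this is the Kottler metric.

\begin{coro}[Universal singularity]\label{univ}
In Theorem \ref{main}, let $M$ be globally hyperbolic and satisfy \eqref{ric}. Suppose that $M$ contains a region $|v-v_0|<\delta$, $0<r<r_1$ of \eqref{VdS} with $m>0$. Suppose also that $S_0$ is the sphere $(v_0,r_0)$, where $r_0<r_1$ is the smallest positive zero of $F(v_0,\cdot)$. Then every future timelike curve starting in $I^+(\scri^-)$ has finite length, with a bound that is uniform for starting points in a compact set.
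\end{coro}
\begin{proof}
For small $r$ and $|v-v_0|\leq\delta/2$ we have $F\leq-c/r$ with $c>0$. Along a future causal curve in this region $r$ decreases, $0\leq dv\leq2|dr|/|F|$, and the element of proper time is at most $|dr|/\sqrt{|F|}$. Curves starting on a sufficiently small sphere $(v_0,r)$ therefore remain in the region and have bounded length.

That sphere lies in $\overline{U_M}$ and is trapped, so it lies in $U_M$ by Result \ref{life}. All spheres $(v_0,r)$ with $r<r_0$ are trapped, so they lie in $U_M$ by Result \ref{sweep}. Hence $S_0\subset\overline{U_M}$, and point 1 of the theorem applies.
\end{proof}

\begin{remark}\label{open}
The proof of Theorem \ref{main} needs only a path of trapped surfaces from $I^+(S_0)$ to an exposed surface of area larger than $4\pi/\Lambda$. Such a path survives small smooth perturbations of the conformal completion. The conclusions therefore hold, for the same set $S_0$, in all nearby spacetimes that satisfy the same energy and causality conditions. Those spacetimes need not contain a round MTS.
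\end{remark}

\subsection{The tube at a critical sphere}
In \cite{S2} the tube is shown to become partly timelike beyond $\bar S$, and \cite{S3} states that one tube becomes timelike. The next theorem adds a converse, uniqueness in each null foliation, and the rate of the transition. Quadratic turning points of tubes are known to occur under a non-degeneracy hypothesis \cite{AMMS,BCO}. At a critical sphere, \eqref{bound} forces the non-degeneracy and fixes the coefficient.

\begin{theorem}\label{fold}
Let $\bar S$ be a critical sphere. Let $v$ be any smooth function near $\bar S$ with null gradient, such that $v=0$ and $\ell=-\nabla v$ on $\bar S$. Then
\begin{itemize}
\item The MTSs that are $C^{2,\alpha}$-close to $\bar S$ and lie in level sets of $v$ foliate a single smooth MTT, parametrized by their area $A$.
\item This tube is spacelike at every point of the leaves with $A<4\pi/\Lambda$, null on $\bar S$, and timelike at every point of the leaves with $A>4\pi/\Lambda$. In particular, every spacetime containing a critical sphere is ultra-massive.
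\item With $s=A-4\pi/\Lambda$,
\begin{equation}\label{law}
\lambda=-\frac{\Lambda^2}{4\pi}\,s+O(s^2),\qquad
v=-\frac{\Lambda\,s^2}{2\left(\int_{\bar S}|\theta^\ell|\phi\right)\left(\int_{\bar S}W/\phi\right)}+O(s^3).
\end{equation}
\end{itemize}
\end{theorem}
Such functions $v$ exist: displace $\bar S$ along $k$ and take the null hypersurfaces generated by $\ell$ from the displaced surfaces.
\begin{proof}
Equality holds in \eqref{bound} on $\bar S$, so \eqref{L} reduces to $Lf=-\phi\,\Delta(f/\phi)$, and $\phi^\dag=1/\phi$. Normalize $\phi$ by $\int_{\bar S}|\theta^\ell|\phi=1$.

Put $\ell=-\nabla v$ near $\bar S$. Choose coordinates $(v,r,x)$ with $\partial_r=-\ell$, and with $r=0$ and $\partial_v=k$ on $\bar S$. The expansion $\theta^k$ of the surface $\{v=c,\ r=f(x)\}$ is a smooth map $\mathbb R\times C^{2,\alpha}\to C^{0,\alpha}$. By \eqref{var} its derivative at the origin is $(\dot c,\dot f)\mapsto L\dot f-\dot c\,W$. Since $\int W/\phi>0$, this derivative is onto and its kernel is spanned by $(0,\phi)$.

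The implicit function theorem and elliptic regularity give a unique smooth curve of MTSs through $\bar S$. The area has derivative $1$ along $(0,\phi)$, so $s$ is a parameter on the curve. Since $\phi>0$, the surfaces foliate a hypersurface. Their normal velocity is $X=-\psi_s\ell+v'(s)k$, with $\psi_0=\phi$ and $v'(0)=0$. Thus
\begin{equation}\label{norm}
g(X,X)=2\psi_s\,v'(s).
\end{equation}

The simple eigenvalue $\lambda(s)$ is smooth in $s$. By \eqref{bound},
$$\lambda(s)\leq\frac{4\pi}{4\pi/\Lambda+s}-\Lambda$$
for both signs of $s$, with equality at $s=0$. The two sides therefore have the same derivative there, and $\lambda'(0)=-\Lambda^2/4\pi$.

Next, \eqref{var} gives $L\psi_s=v'(s)W$ on each leaf, so
$$\lambda(s)\int\phi^\dag\psi_s=v'(s)\int\phi^\dag W .$$
Differentiating at $s=0$ yields $-\Lambda=v''(0)\int_{\bar S}W/\phi$, which proves \eqref{law}. For small $s\neq0$ the sign of $v'(s)$ is opposite to that of $s$, and \eqref{norm} gives the causal character.
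\end{proof}

\subsection{Examples and sharpness}
In this subsection I use units with $\Lambda=1$.

\begin{result}\label{RT}
There are explicit ultra-massive spacetimes that satisfy DEC, contain an exposed critical sphere and have no non-zero Killing vector.
\end{result}
\begin{proof}
I use the Robinson--Trautman family, which was suggested as a testing ground in \cite{S1}. Its vacuum horizons were studied in \cite{PS}. In advanced time, the metrics with null dust are \cite[chapter 19]{GP}
$$g=-F\,dv^2+2\,dv\,dr+r^2q_v,\qquad q_v=e^{2\omega}q_0,\qquad F={\cal K}_v-2r\,\partial_v\omega-\frac{2m(v)}{r}-\frac{r^2}{3},$$
$${\cal T}=\frac{\Delta_v{\cal K}_v+12m\,\partial_v\omega+4m'}{2r^2}\,dv^2 .$$
Here $\omega$ is any function on $\mathbb R\times\mathbb S^2$, and ${\cal K}_v$, $\Delta_v$ are the curvature and Laplacian of $q_v$. With $x_1,x_2$ Cartesian coordinates on $\mathbb S^2\subset\mathbb R^3$, choose
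$$m=\frac{2+\tanh v}{6},\qquad\omega=\epsilon\,\frac{\tanh v}{\cosh^2v}\,(x_1^2-x_2^2).$$
The numerator of ${\cal T}$ is $(2/3+O(\epsilon))/\cosh^2v$, uniformly. It is positive for small $\epsilon\neq0$, so DEC holds.

The spheres of constant $v,r$ have $\ell=-\partial_r$, $k=\partial_v+\frac12F\partial_r$ and
$$\theta^\ell=-\frac2r,\qquad\theta^k=\frac1r\left({\cal K}_v-\frac{2m}{r}-\frac{r^2}{3}\right).$$
At $(v,r)=(0,1)$ we have $\theta^k=0$, $L1=\partial_r\theta^k=0$, $W>0$ and area $4\pi$. This is a critical sphere, and Theorem \ref{fold} applies. With $\Omega=1/r$, the metric $\tilde g=-\Omega^2F\,dv^2-2\,dv\,d\Omega+q_v$ is smooth at the spacelike boundary $\Omega=0$. All sections of $v=0$ have $\tilde g$-metric $q_0$, so the sphere is exposed.

A Killing vector $\xi$ preserves ${\cal T}$, and hence the foliation by $v$ and its null generators. It also preserves the Weyl invariant $48m^2/r^6$. So it projects to a field on $\mathbb R\times\mathbb S^2$ whose local flow maps the spheres $(\mathbb S^2,m^{2/3}q_v)$ isometrically onto one another. For small $\epsilon$ their areas increase strictly with $v$. Thus $\xi(v)=0$, and the projection is a Killing vector of each $q_v$.

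For $v\neq0$, the function ${\cal K}_v=1+4\omega+O(\omega^2)$ has six non-degenerate critical points, where this Killing vector must vanish. A non-zero Killing vector on a sphere has only two zeros. So the projection vanishes, and $\xi$ is proportional to $\partial_r$. As it preserves $m^2/r^6$, it is zero.
\end{proof}

\begin{result}\label{vac}
There are vacuum ultra-massive spacetimes that are algebraically general somewhere, and hence not spherically symmetric.
\end{result}
\begin{proof}
I solve the constraints as evolution equations, as in \cite{Racz}. Let $Q$ and $\Pi$ be non-zero analytic trace-free symmetric tensors on $(\mathbb S^2,q_0)$. Near $x=0$ in $\mathbb R\times\mathbb S^2$, take the metric and second fundamental form
$$h=dx^2+\gamma_x,\quad\gamma_x=(1+x)^2q_0+x^2Q,\qquad
K=N\,dx^2+2\,\chi\,dx+\tfrac12p\,\gamma_x+\Pi_x .$$
Here $\Pi_x$ is the $\gamma_x$-trace-free part of $\Pi$, and $\chi$ is a one-form on the spheres. The Hamiltonian constraint is
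$$R(h)+2Np+\tfrac12p^2-2|\chi|^2-|\Pi_x|^2=2,$$
and it determines $N$ where $p\neq0$. The momentum constraint then gives $\partial_xp$ and $\partial_x\chi$ in terms of $p$, $\chi$ and their first tangential derivatives. The Cauchy--Kovalevskaya theorem provides a solution near $x=0$ with $p=-2$ and $\chi=0$ there.

In the vacuum development, the sphere $x=0$ is round, with null expansions proportional to $p\pm2$. It is therefore a MTS. It has $\zeta=0$, so $L=-\Delta$, and its shear is a non-zero multiple of $\Pi$. It is a critical sphere, and Theorem \ref{fold} applies.

At $x=0$, the magnetic part of the Weyl tensor does not depend on $Q$, and the electric part is $-Q$ plus terms independent of $Q$. At a point where $Q\neq0$, it has three distinct eigenvalues as a tensor on the slice. Replacing $Q$ by a large multiple makes the Weyl tensor of Petrov type I there.
\end{proof}

\begin{remark}[The area threshold and non-exceptionality are needed]
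In \eqref{VdS} let $m>0$, with $m'>0$ for $v<v_1$ and $m=m_1\leq1/3$ for $v\geq v_1$; compare \cite{S1}. Let $r_H(v)$ be the solution of $r_H'=F/2$ that equals the smallest positive zero of $F$ for $v\geq v_1$. Then $\{r>r_H(v)\}$ is an exterior region. It meets $I^+(\scri^-)$ and misses the dynamical horizon, all of whose leaves are exposed.

For $m_1<1/3$ close to $1/3$, the areas of the leaves come arbitrarily close to $4\pi$. So the threshold in Theorem \ref{main} cannot be lowered. For $m_1=1/3$ the area $4\pi$ is attained, but at an exceptional MTS.
\end{remark}

\begin{remark}[An ultra-massive spacetime with an event horizon]\label{two}
In \eqref{VdS} let $m=m_0\in(0,1/3)$ for $v\leq-1$, with $m'\geq0$, $m(0)=1/3$ and $m'(0)>0$. As in Result \ref{RT}, $(v,r)=(0,1)$ is a critical sphere. The region $v<-1$ is Kottler, so it can be continued across $v=-\infty$ as in the maximal Kottler extension. The outcome is an eternal black hole fed from one side only.

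The static region on the other side is unchanged. It keeps its de Sitter future infinity and its event horizon, which hides the whole dynamical horizon. The past of that static region reaches a different past infinity, to which no leaf is exposed. Thus the local definition of \cite{S2} does not by itself exclude event horizons, and neither exposure nor the connectedness of $\scri^-$ can be omitted from Theorem \ref{main}.
\end{remark}

\section{Discussion}\label{sec:disc}
The two questions of \cite{S2} have the following answers. Non-spherical ultra-massive spacetimes exist, both without Killing vectors and in vacuum. An ultra-massive spacetime can have a de Sitter future infinity and an event horizon (Remark \ref{two}). However, no such horizon protects observers who come from a past infinity to which the critical sphere is exposed. Under the hypotheses of point 3 of Theorem \ref{main}, any of them who lives forever must enter the future of every leaf of the dynamical horizon. Corollary \ref{univ} then gives the universal singularity conjectured in \cite{S1}, in the sense of finite lifetimes, for non-symmetric accretion onto an initially spherical black hole.

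There are three limitations. First, I do not know whether focal points can be allowed on the past light cone of the large leaf. They are excluded so that the area keeps growing along the cone in Result \ref{flow}. Second, the theorem reduces the fate of distant observers to that of observers inside the collapsing object, and outside the setting of Corollary \ref{univ} it does not decide the latter. Third, the singularity is established as a bound on proper time, with no claim that the curvature diverges.

All the results have time-reversed versions. In those, a past MTT with a large leaf exposed to $\scri^+$ bounds the age of observers in the past of $\scri^+$ who did not emerge from the past of its stable leaves.

\end{document}
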